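\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The landscape product via superlevel sets]{The landscape product for graphs and random hopping models via superlevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Shou, Wang and Zhang on the product $\lambda\|u\|_\infty$ of the ground state eigenvalue and the maximum of the landscape function. On graphs of polynomial growth, we bound the product using one explicit test function at two scales. Only the on-diagonal part of their semigroup hypothesis is needed. For the random hopping model on $\Z$, we obtain the limit $\pi^2/8$ by summing the landscape equation over a superlevel set of $u$. This treats $\lambda$ and $u$ together, for both Bernoulli and uniform disorder. A short supplement covers every fixed band width, and so both conjectures of Shou, Wang and Zhang follow as well.
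\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}
\tableofcontents
}

\section{Introduction}

Filoche and Mayboroda \cite{FM} proposed to study the low energy states of a positive operator $H$ through its landscape function, the solution of $Hu=1$. The computations in \cite{ADFJM} indicated that the ground state eigenvalue $\lambda$ is nearly a fixed multiple of $1/\|u\|_\infty$. For one-dimensional Anderson models, the landscape product $\lambda\|u\|_\infty$ does converge in the large volume limit, to $\pi^2/8$. This is due to Chenn, Wang and Zhang \cite{CWZ} for the continuous Bernoulli model, and to S\'anchez-Mendoza \cite{SM} on $\Z$. The latter proof uses the Lifshitz tail asymptotics of \cite{BK}.

For the Dirichlet Laplacian, $u$ is the torsion function. Van den Berg and Carroll \cite{vdBC} bounded the product on Euclidean domains in terms of the dimension, and Vogt \cite{Vogt} found the optimal leading term in high dimensions. There are versions on $\Z^d$ \cite{SM} and on metric measure spaces \cite{MW,CY}. These proofs establish exponential decay of $e^{-tH}$ on $L^\infty$ and integrate in time. Van den Berg and Bucur \cite{vdBB} gave an elliptic proof in Euclidean space, which also covers the $p$-Laplacian.

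Shou, Wang and Zhang \cite{SWZ} adapted the method of \cite{vdBC} to operators on graphs, and then studied the limit $\pi^2/8$ for random hopping models. In this paper we reprove their theorems by working with the truncations $(u-h)_+$. The proofs use finite-dimensional linear algebra, Jensen's inequality and the Borel--Cantelli lemma. No result from the cited papers is assumed.

\subsection{Main results on graphs}
Let $\Gamma=(\V,E)$ be an infinite connected simple graph with metric $d$ and degrees at most $M_\Gamma$. Consider the Jacobi operator
\begin{equation}\label{eq:H}
Hf(x)=\frac1{\deg(x)}\sum_{y\sim x}\big(f(x)-a(x,y)f(y)\big)+V(x)f(x),
\end{equation}
where $a(x,y)=a(y,x)\in[0,1]$ and $V\ge0$. For a finite nonempty set $A\subset\V$, let $H_A$ be the Dirichlet restriction, that is, the submatrix indexed by $A$. Write $\lambda_A$ for its least eigenvalue, $u_A=H_A^{-1}\one$ for its landscape function, and $p_t(x,y)$ for the entries of $e^{-tH_A}$.

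\begin{theorem}[landscape product from the on-diagonal bound]\label{thm:graph}
Suppose that, for some $z,C_U,c_5>0$,
\begin{align}
\#\{y:d(x,y)\le r\}&\le C_Ur^z &&(x\in\V,\ r=1,2,\dots),\label{eq:vol}\\
p_t(x,x)&\le c_5t^{-z/2} &&(x\in A,\ t>0).\label{eq:diag}
\end{align}
Then, with $K=2^{z+4}M_\Gamma$,
\[
1\le\lambda_A\|u_A\|_\infty\le\max\big\{16M_\Gamma,\ e\,c_5C_UK^{1+z/2}\big\}.
\]
\end{theorem}

This contains \cite[Theorem 1]{SWZ}, which also assumes a Gaussian bound on $p_t(x,y)$ for $1\le d(x,y)\le t$ and an exponential bound for $d(x,y)>t$. The proof there interpolates each of these with the spectral decay, sums over three spatial regimes, and integrates in time. Here we multiply a truncation of $u_A$ by a tent function and estimate the Rayleigh quotient. The semigroup appears once, through a trace at a single time.

\begin{remark}
The operator in \cite[Theorem 4]{SWZ} is an arbitrary positive one with off-diagonal kernel bounds. Truncation is not available in that generality, so we cover that version, and subgaussian kernels, by a separate short computation in Proposition~\ref{prop:general}.
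\end{remark}

\begin{remark}
For Laplacians, Davies' method derives off-diagonal bounds from \eqref{eq:diag}; see \cite{CKS}. The main benefit of the weaker hypothesis is that applications can skip this step. We have not optimized the constant, and it does not recover the estimate $O(d\log d)$ on $\Z^d$ noted in \cite{SWZ}.
\end{remark}

\subsection{Main results on 1D hopping models and band matrices}
Intervals below are intervals of integers. Fix a band width $W\ge1$ and a number $0\le a<1$. Let $a_{ij}=a_{ji}$, for $i,j\in\Z$ with $1\le j-i\le W$, be i.i.d. In the \emph{Bernoulli case} they equal $1$ with probability $p\in(0,1)$ and equal $a$ otherwise. In the \emph{uniform case} they are uniformly distributed between $a$ and $1$. Let $H_N$ be the matrix on $[1,N]$ with diagonal entries $2W$, entries $-a_{ij}$ for $1\le|i-j|\le W$, and zeros elsewhere. Its ground state eigenvalue and landscape function are $\lambda_N$ and $u_N$. Put
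\[
\sigma=1^2+\dots+W^2,\qquad T_N=\frac{\log N}{W\kappa_N},\qquad
\kappa_N=\begin{cases}\log(1/p)&\text{(Bernoulli)},\\ 2\log\log N&\text{(uniform)}.\end{cases}
\]

\begin{theorem}[landscape product for random hopping]\label{thm:hop}
In both cases, almost surely as $N\to\infty$,
\[
\lambda_NT_N^2\to\pi^2\sigma,\qquad \frac{\|u_N\|_\infty}{T_N^2}\to\frac1{8\sigma},
\qquad\text{and hence}\qquad \lambda_N\|u_N\|_\infty\to\frac{\pi^2}8.
\]
\end{theorem}

For $W=1$ this contains \cite[Theorem 2]{SWZ}, which gives the limit for Bernoulli disorder and the asymptotic bounds $1$ and $\pi^2/8$ for uniform disorder. The uniform limit and the band case are Conjectures 1 and 2 there. Lemmas~\ref{lem:trunc} and~\ref{lem:wells} below replace the heavy island argument, the determinant expansions and the Green's function decay estimates of \cite{SWZ}. No Lifshitz tail result is needed.

\subsection{Outline}
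Section~\ref{sec:pre} contains the linear algebra, and Section~\ref{sec:graph} proves the bounds on graphs. Sections~\ref{sec:pre1d} and~\ref{sec:1d} prove Theorem~\ref{thm:hop} for $W=1$. Section~\ref{sec:band} supplies the two changes needed for $W>1$.

\section{Background and preliminaries on graphs}\label{sec:pre}

The matrix $H_A$ is self-adjoint for $(f,g)_\mu=\sum_{x\in A}f(x)g(x)\deg(x)$. Expanding both sides shows that, for real functions $w$ and $\eta$ on $A$,
\begin{equation}\label{eq:identity}
\big(w\eta,H_A(w\eta)\big)_\mu=(w\eta^2,H_Aw)_\mu+\sum_{\{x,y\}}a(x,y)w(x)w(y)\big(\eta(x)-\eta(y)\big)^2,
\end{equation}
where the sum counts each edge inside $A$ once. This is the standard ground state representation; its case $w=u_A$ is the basic identity of landscape theory \cite{ADFJM2}. The row sums of $H_A$ are
\[
q(x):=H_A\one(x)=V(x)+\frac1{\deg(x)}\sum_{y\sim x}\big(1-a(x,y)\one_A(y)\big)\ge0.
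\]
Taking $w=\one$ in \eqref{eq:identity} gives
\begin{equation}\label{eq:form}
(f,H_Af)_\mu=(f,qf)_\mu+\sum_{\{x,y\}}a(x,y)\big(f(x)-f(y)\big)^2.
\end{equation}

Write $G_A=H_A^{-1}$, extended by zero outside $A$. For a matrix $B$ and $\nu\in\{2,\infty\}$, let $\|B\|_\nu$ be its operator norm on $\ell^\nu$, where $\ell^2$ has the inner product above. Both norms are monotone in the entries of an entrywise nonnegative matrix. If $B$ is self-adjoint, then $\|B\|_2$ is its spectral radius, so $\|B\|_2\le\|B\|_\infty$.

\begin{lemma}[positivity and lower bound]\label{lem:pos}
We have $\lambda_A>0$. The entries of $G_A$ are nonnegative, and are nondecreasing in $A$ and in each $a(x,y)$. Consequently
\[
\lambda_A^{-1}=\|G_A\|_2\le\|G_A\|_\infty=\|u_A\|_\infty.
\]
\end{lemma}

\begin{proof}
If $f\ne0$, some $x$ in its support has a neighbor in $\Gamma$ outside the support. That edge contributes $f(x)^2$ in total to the two terms of \eqref{eq:form}, so $\lambda_A>0$. For large $c$, the entries of $c-H_A$ are nonnegative and have the stated monotonicity. The exponential series passes these properties to $G_A=\int_0^\infty e^{-ct}e^{t(c-H_A)}\,dt$.
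\end{proof}

\begin{lemma}[truncation]\label{lem:trunc}
Let $0\le h<\|u_A\|_\infty$, $\Omega=\{x\in A:u_A(x)>h\}$ and $w=(u_A-h)_+$. Then
\begin{enumerate}
\item[(i)] $H_Aw\le1-hq\le1$ on $\Omega$;
\item[(ii)] $\|G_A\|_\nu\le\|G_\Omega\|_\nu+h$ for $\nu\in\{2,\infty\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w\ge u_A-h$, with equality on $\Omega$. Since the off-diagonal entries of $H_A$ are nonpositive, $H_Aw\le H_A(u_A-h)=1-hq$ on $\Omega$. This is (i).

As $w$ vanishes off $\Omega$, applying $G_\Omega$ to (i) gives $w\le u_\Omega$. The self-adjoint matrix $G_A-G_\Omega$ thus has nonnegative entries and row sums $u_A-u_\Omega\le u_A-w\le h$. Both of its norms are therefore at most $h$.
\end{proof}

Only part (i) is needed for Theorem~\ref{thm:graph}. The ideas behind (ii), of cutting a domain along a level set of the torsion function and of controlling eigenvalues by torsion functions, are familiar in shape optimization \cite{Bucur,BM}.

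\section{Proofs of the bounds on graphs}\label{sec:graph}

\subsection{Proof of Theorem~\ref{thm:graph}}
Cutoffs of the torsion function were used as test functions in \cite{vdBB}, together with a local mean value estimate. We avoid such an estimate by adapting Carron's comparison of the radii $r$ and $r/2$ \cite{Carron}, which bounds the volume of balls from below. We apply it to balls intersected with superlevel sets of $u_A$.

\begin{proof}
The lower bound is in Lemma~\ref{lem:pos}. Let $u=u_A$ attain its maximum $R^2$ at $x_0$. For $0<r\le R$, define on $A$
\[
w=(u-R^2+r^2)_+,\qquad \eta=\big(r-d(\cdot,x_0)\big)_+,\qquad f_r=w\eta.
\]
The support of $f_r$ is
\[
S_r=\{x\in A:\ d(x,x_0)<r,\ u(x)>R^2-r^2\},
\]
which contains $x_0$. Let $Q_r=(f_r,H_Af_r)_\mu/(f_r,f_r)_\mu$.

\emph{Step 1: the Rayleigh quotient.} We have $w\le r^2$, $\eta\le r$, and $H_Aw\le1$ on $S_r$ by Lemma~\ref{lem:trunc}(i). So the first term on the right of \eqref{eq:identity} is at most $M_\Gamma r^4|S_r|$. The second has the same bound: only edges meeting $S_r$ contribute, and each gives at most $r^4$. On $S_{r/2}$ we have $f_r\ge\frac34r^2\cdot\frac r2$, so $f_r^2\ge r^6/8$ there. Hence
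\begin{equation}\label{eq:rayleigh}
r^2Q_r\le16M_\Gamma\frac{|S_r|}{|S_{r/2}|}.
\end{equation}

\emph{Step 2: the radius of least density.} Choose $\rho\in(0,R]$ minimizing $|S_r|/r^z$, and call the minimum $\theta$. It is attained because $|S_r|$ is a left-continuous step function with finitely many steps. Minimality gives $|S_\rho|\le2^z|S_{\rho/2}|$, so $Q_\rho\le K/\rho^2$ by \eqref{eq:rayleigh}. At time $t=\rho^2/K$ we obtain
\[
e^{-1}\le e^{-tQ_\rho}\le\frac{(f_\rho,e^{-tH_A}f_\rho)_\mu}{(f_\rho,f_\rho)_\mu}
\le\sum_{x\in S_\rho}p_t(x,x)\le c_5K^{z/2}\theta.
\]
The second inequality is Jensen's, in an eigenbasis of $H_A$. The third bounds the norm of the positive definite submatrix of $e^{-tH_A}$ on $S_\rho$ by its trace. The last is \eqref{eq:diag}.

\emph{Step 3: the radius $R$.} Note that $\lambda_A\|u\|_\infty\le R^2Q_R$. If $R\le1$, then $S_R=S_{R/2}=\{x_0\}$, and \eqref{eq:rayleigh} gives the bound $16M_\Gamma$. If $R>1$, then $|S_R|\le C_UR^z$ and $|S_{R/2}|\ge\theta(R/2)^z$, so
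\[
\lambda_A\|u\|_\infty\le KC_U/\theta\le e\,c_5C_UK^{1+z/2}.\qedhere
\]
\end{proof}

\subsection{General operators and subgaussian kernels}
In this subsection only, $H_A$ is any strictly positive self-adjoint operator on $\ell^2(A)$. As in \cite{vdBC,SWZ}, we extract decay in $\lambda_At$ from the diagonal. A single layer cake integral then handles both space and time; compare \cite{MW}, where the layer cake formula is used for the spatial integral.

\begin{proposition}[general operators]\label{prop:general}
Assume \eqref{eq:vol}. Suppose that for some $\beta\ge2$ and $c_i>0$, and all $t>0$ and $x,y\in A$, writing $d=d(x,y)$,
\[
|p_t(x,y)|\le\begin{cases}
c_1t^{-z/\beta}\exp\big(-c_2(d^\beta/t)^{1/(\beta-1)}\big),&1\le d\le t,\\
c_3e^{-c_4d},&d>t,\\
c_5t^{-z/\beta},&d=0.
\end{cases}
\]
Then $1\le\lambda_A\|G_A\|_\infty\le C$, where $C$ depends only on $C_U,z,\beta$ and the $c_i$. If $G_A$ has nonnegative entries, then $\|G_A\|_\infty=\|u_A\|_\infty$.
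\end{proposition}

\begin{proof}
Only the upper bound needs proof. Put $\tau=\max\{1,t^{1/\beta}\}$ and $\xi=d/\tau$. The hypothesis implies $|p_t(x,y)|\le C\tau^{-z}e^{-c\xi}$: in the three cases use, respectively, $\xi^{\beta/(\beta-1)}\ge\xi-1$, $d\ge(\tau+\xi)/2$, and $p_t(x,x)\le1$. Cauchy--Schwarz and the spectral theorem give
\[
|p_t(x,y)|^2\le M_\Gamma\, p_t(x,x)p_t(y,y),\qquad p_t(x,x)\le e^{-\lambda_At/2}p_{t/2}(x,x),
\]
where $M_\Gamma\le C_U$. So also $|p_t(x,y)|\le C\tau^{-z}e^{-\lambda_At/2}$. The smaller of the two bounds is
\[
C\tau^{-z}\int_{\lambda_At/2}^\infty e^{-s}\,\one\{d(x,y)\le s\tau/c\}\,ds.
\]
By \eqref{eq:vol}, the sum over $y$ of the indicator is at most $C_U\tau^z(1+s/c)^z$, and $\tau$ cancels. Integrating over $t$ now gives
\[
\sum_y|G_A(x,y)|\le\int_0^\infty\sum_y|p_t(x,y)|\,dt
\le\frac{2CC_U}{\lambda_A}\int_0^\infty s(1+s/c)^ze^{-s}\,ds.\qedhere
\]
\end{proof}

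\section{Overview and preliminaries for the hopping model}\label{sec:pre1d}

Join $i,j\in\Z$ when $1\le|i-j|\le W$. On this graph, $H_N$ is $2W$ times the restriction of an operator \eqref{eq:H} with $V=0$. All of Section~\ref{sec:pre} therefore applies to $H_N$, with the unweighted inner product in \eqref{eq:identity} and \eqref{eq:form}. Write $G_N=H_N^{-1}$. The row sums $q=H_N\one$ satisfy
\[
q(i)\ge b_i:=\sum_{k=1}^W(1-a_{i,i+k}).
\]
With $\gamma_2=1/(\pi^2\sigma)$ and $\gamma_\infty=1/(8\sigma)$, Theorem~\ref{thm:hop} is the statement that almost surely
\begin{equation}\label{eq:goal}
\|G_N\|_\nu/T_N^2\to\gamma_\nu,\qquad\nu\in\{2,\infty\}.
\end{equation}

The lower bound comes from a long, nearly free block, as in \cite{CWZ,SM,SWZ}. Our choice of scales and the use of a geometric subsequence also follow \cite{SM,SWZ}. For the upper bound, we show that the components of a superlevel set of $u_N$ are short, and then apply Lemma~\ref{lem:trunc}(ii). We state all lemmas for general $W$.

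\begin{lemma}[free blocks]\label{lem:free}
Let $G^0_n$ be the Green's function of an interval of $n$ sites on which every $a_{ij}$ equals $1$. Then $\|G_n^0\|_\nu/n^2\to\gamma_\nu$ for $\nu\in\{2,\infty\}$.
\end{lemma}

\begin{proof}[Proof for $W=1$]
The landscape function on $[1,n]$ is $i(n+1-i)/2$. The ground state is $\sin\frac{\pi i}{n+1}$, with eigenvalue $4\sin^2\frac{\pi}{2(n+1)}$.
\end{proof}

The next lemma is deterministic.

\begin{lemma}[short components]\label{lem:wells}
For $0<\delta<1$ there is $C=C(W,\delta)$ with the following property. Suppose that $n\ge C$, that $M:=\|u_N\|_\infty\ge\delta n^2$, and that
\begin{equation}\label{eq:blocks}
\sum_{i\in J}b_i>\frac Cn\quad\text{for every interval $J\subset[1,N]$ of $n$ sites}.
\end{equation}
Then each connected component of $\{u_N>\delta M\}$ lies in an interval of $n$ sites.
\end{lemma}

\begin{proof}[Proof for $W=1$]
Let $I$ be a component, $h=\delta M$ and $w=(u_N-h)_+$. Since $w$ vanishes at the sites adjacent to $I$, we have $\sum_IH_Nw=\sum_Iw\,H_I\one\ge0$. Summing Lemma~\ref{lem:trunc}(i) over $I$ gives
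\[
\sum_{i\in I}b_i\le|I|/h.
\]
If $|I|\ge n$, the interval $I$ contains at least $|I|/(2n)$ disjoint intervals of $n$ sites. On one of them the $b_i$ sum to at most $2n/h\le2/(\delta^2n)$. This contradicts \eqref{eq:blocks} for $C=2/\delta^2$.
\end{proof}

Set $\eps_N=0$ in the Bernoulli case and $\eps_N=(\log N)^{-2}$ in the uniform case. In both cases $\eps_NT_N^2\to0$ and $\PP(1-a_{ij}\le\eps_N)\ge e^{-\kappa_N}$.

\begin{lemma}[block probabilities]\label{lem:prob}
Fix $0<\delta<1$ and $C>0$. Let $m=\lfloor(1-\delta)T_N\rfloor$ and $n=\lceil(1+\delta)T_N\rceil$. Almost surely, for every sufficiently large power of two $N$:
\begin{enumerate}
\item[(i)] some interval $J\subset[1,N]$ of $m$ sites has $1-a_{i,i+k}\le\eps_N$ for all $i\in J$ and $1\le k\le W$;
\item[(ii)] condition \eqref{eq:blocks} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
A given interval has the property in (i) with probability at least $e^{-\kappa_NWm}\ge N^{-1+\delta}$. Disjoint intervals are independent, so (i) fails with probability at most $\exp(-\lfloor N/m\rfloor N^{-1+\delta})$.

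The sum in \eqref{eq:blocks} consists of $\ell=Wn$ independent variables $1-a_{ij}$. In the Bernoulli case, for large $N$ it is at most $C/n$ only if they all vanish, which has probability $p^\ell$. In the uniform case, the volume of a simplex bounds the probability that it is at most $C/n$ by
\[
\frac1{\ell!}\Big(\frac{C}{(1-a)n}\Big)^\ell\le\Big(\frac{eC}{(1-a)Wn^2}\Big)^\ell,
\]
and $2\log n=(1+o(1))\kappa_N$. Both bounds equal $e^{-(1+o(1))\kappa_N\ell}=N^{-1-\delta+o(1)}$. There are at most $N$ intervals, so (ii) fails with probability at most $N^{-\delta+o(1)}$. The failure probabilities are summable over powers of two, and the Borel--Cantelli lemma applies.
\end{proof}

\section{Proof of the limit for the hopping model}\label{sec:1d}

\begin{proof}[Proof of Theorem~\ref{thm:hop}]
Fix $0<\delta\le1/(16\sigma)$. Take $C$ from Lemma~\ref{lem:wells} and $m,n,J$ from Lemma~\ref{lem:prob}, and let $N\to\infty$ through powers of two.

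\emph{Lower bound.} On $J$, the matrix $B=H_J-(G_m^0)^{-1}$ has $\|B\|_\nu\le2W\eps_N$, and $G_m^0=G_J(1+BG_m^0)$. By Lemmas~\ref{lem:pos} and~\ref{lem:free},
\[
\|G_N\|_\nu\ge\|G_J\|_\nu\ge\frac{\|G_m^0\|_\nu}{1+2W\eps_N\|G_m^0\|_\nu}
=\big((1-\delta)^2\gamma_\nu+o(1)\big)T_N^2.
\]
By the choice of $\delta$, this also shows that $M=\|G_N\|_\infty\ge\delta n^2$ eventually.

\emph{Upper bound.} Let $\Omega=\{u_N>\delta M\}$. The matrix $G_\Omega$ is a direct sum over the components of $\Omega$. By Lemmas~\ref{lem:wells} and~\ref{lem:pos}, each summand is entrywise at most a translate of $G_n^0$. Lemma~\ref{lem:trunc}(ii) gives
\[
\|G_N\|_\nu\le\|G_n^0\|_\nu+\delta M.
\]
The case $\nu=\infty$ yields $M\le\|G_n^0\|_\infty/(1-\delta)\le T_N^2$ eventually. So for both norms,
\[
\|G_N\|_\nu\le\big((1+\delta)^2\gamma_\nu+\delta+o(1)\big)T_N^2.
\]

Letting $\delta\to0$ along a sequence proves \eqref{eq:goal} along powers of two. It follows for all $N$, since $\|G_N\|_\nu$ is nondecreasing in $N$ and $T_N/T_{2^k}\to1$ uniformly for $2^k\le N\le2^{k+1}$.
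\end{proof}

\section{Band matrices with \texorpdfstring{$W>1$}{W>1}}\label{sec:band}

It remains to prove Lemmas~\ref{lem:free} and~\ref{lem:wells} for $W>1$. The first is the result on the free band Laplacian behind \cite[Theorem 3]{SWZ}, and we use the same parabola and sine as that paper.

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Let $\phi(i)=i(L-i)/(2\sigma)$ and $\psi(i)=\sin(\pi i/L)$. The free operator on all of $\Z$ sends $\phi$ to $1$ and $\psi$ to $\omega\psi$, where
\[
\omega=\sum_{k=1}^W4\sin^2\frac{\pi k}{2L}=(1+o(1))\frac{\pi^2\sigma}{L^2}.
\]
First take $L=n+1\ge W$ and the interval $[1,n]$. Both functions are positive on the interval, and nonpositive on the $W$ sites to either side. Hence $G_n^0\one\ge\phi$ and $G_n^0\psi\ge\psi/\omega$, which gives the lower bounds.

Next take $L=n+2W-1$ and the interval $[W,W+n-1]$. Now both functions are also nonnegative on the $W$ sites to either side, so $G_n^0\one\le\phi$ and $G_n^0\psi\le\psi/\omega$. The last inequality bounds the norm of $G_n^0$ for $f\mapsto\|f/\psi\|_\infty$, and thus its spectral radius, by $1/\omega$. This gives the upper bounds.
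\end{proof}

A component may now skip sites. We show that $u_N$ is still large at the skipped sites.

\begin{proof}[Proof of Lemma~\ref{lem:wells}]
Write $u=u_N$, and suppose that a component $I$ fits in no interval of $n$ sites. For any interval $J\subset[1,N]$ of $n$ sites, let $\eta=(1-\operatorname{dist}(\cdot,J)/n)_+$, with the usual distance on $\Z$. This function is supported on at most $3n$ sites and changes by at most $W/n$ along an edge. By \eqref{eq:form}, then \eqref{eq:identity} with $w=u$, and finally $M\ge\delta n^2$,
\begin{equation}\label{eq:local}
\sum_Jqu^2\le\langle u\eta,H_N(u\eta)\rangle\le3nM+\frac{6W^3M^2}n\le\frac{C_1M^2}{n},
\qquad C_1=\frac3\delta+6W^3.
\end{equation}
Take $C=16W^2C_1/\delta^2$. For $i\in I$, choosing $J\ni i$ in \eqref{eq:local} gives $q(i)\le C_1/(\delta^2n)\le1/2$. Each neighbor $j\in[1,N]$ of $i$ therefore has $a_{ij}\ge1/2$. The landscape equation at $j$ then gives $2Wu(j)\ge a_{ij}u(i)\ge\delta M/2$.

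Every site between $\min I$ and $\max I$ lies in $I$ or has a neighbor in $I$. So $u\ge\delta M/(4W)$ on some interval $J$ of $n$ sites. For this $J$, \eqref{eq:local} gives $\sum_Jq\le C/n$, contradicting \eqref{eq:blocks}.
\end{proof}

\end{document}
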